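\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\LOG}{\mathfrak{L}}
\newcommand{\QL}{\mathrm{QL}_0}
\newcommand{\QLm}{\mathrm{QL}_0^-}
\newcommand{\R}{R^\backsim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\on}{\overline{n}}
\newcommand{\om}{\overline{m}}
\newcommand{\ok}{\overline{k}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\All}[1]{(\forall #1)}
\newcommand{\Exi}[1]{(\exists #1)}
\newcommand{\wdash}{\;\rhd\;}
\newenvironment{prooflist}{\begin{itemize}\setlength{\itemsep}{0pt}}{\end{itemize}}

\title{How Much Work Does Rosser's Theorem Take in a Weak Logic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

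\begin{document}
\maketitle

\begin{abstract}
Must the proof of Rosser's essential undecidability theorem grow longer as the
logic grows weaker? Badia, Cintula, H\'ajek, and Tedder established the theorem
for $\R$, a relational version of Robinson's $R$, over a very weak substructural
logic. We give a short proof of their result. It treats addition, multiplication,
and order in a single way, as guards of universal quantifiers, which removes
their normal form argument and most of their case analysis. The proof also shows
that one axiom schema of the theory (excluded middle for $x\leq\on$) and one rule
of the logic (a De Morgan rule) can be dropped.
\end{abstract}

\section{Introduction}

Rosser (1936) showed that no consistent extension of Peano Arithmetic is
decidable. Tarski, Mostowski, and Robinson (1953) obtained this property,
\emph{essential undecidability}, for the far weaker theories $Q$ and $R$. A
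standard route to such results, going back to Kleene (1950), is to find a formula
which is provable on one of two recursively inseparable sets and refutable on
the other.

The logic can be weakened as well as the arithmetic. H\'ajek (2007) proved
essential undecidability, over the fuzzy logic BL, for a version of $Q$ in which
addition and multiplication are ternary predicates $A$ and $M$. Badia, Cintula,
H\'ajek, and Tedder (2020) passed to a logic $\QL$ which lacks contraction,
exchange, distribution, and \emph{ex falso}. Their main theorem says that the
following theory $\R$ is essentially undecidable in $\QL$ (here $m,n$ range over
the natural numbers and $\on$ is the numeral for $n$):

\begin{center}
\begin{tabular}{l@{\quad}l}
$(\R1)$ & $A(\om,\on,x)\leftrightarrow\overline{m+n}=x$\\
$(\R2)$ & $M(\om,\on,x)\leftrightarrow\overline{m\cdot n}=x$\\
$(\R3)$ & $\neg(\om=\on)$\quad for $m\neq n$\\
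$(\R4)$ & $x\leq\on\leftrightarrow(x=\overline0\vee\dots\vee x=\on)$\\
$(\R5)$ & $x\leq\on\vee\on\leq x$\\
$(\R6)$ & $x\leq\on\vee\neg(x\leq\on)$
\end{tabular}
\end{center}

Their proof, the only one known to us, has two laborious steps. The first is
$\Sigma_1$-completeness, shown by an induction with eleven cases, two of which
divide further according to the four predicate symbols. The second is the
elimination of $+$ and $\cdot$ from bounded formulas. There every new quantifier
has to be given a bound, and the rewriting is shown to terminate by means of a
multiset ordering.

Our proof starts from the observation that $(\R1)$, $(\R2)$, and $(\R4)$ have the
same form: each equates an atomic formula $G(x)$ with a finite list of values for
$x$. Hence one short argument handles all three of the quantifications
\[
\All{y}(A(s,t,y)\to\f),\qquad \All{y}(M(s,t,y)\to\f),\qquad \All{y}(y\leq t\to\f).
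\]
The first two name the value of a sum or product without any bound being
supplied, so the normal form problem disappears. Equations are then the only
atomic case, and the induction has four short cases in all. It remains to write
a Rosser formula which can be handled with the same tools. We use neither $(\R6)$
nor the De Morgan rule of $\QL$.

\begin{remark}
We assume no result of Badia et al (2020). We use the same two textbook facts as
they do, namely the existence of recursively inseparable r.e.\ sets and the
$\Sigma_1$-definability of r.e.\ sets in the standard model. The setting, the
overall plan, and the derived rule (aux) below come from their paper. Expressing
$\f(f(x))$ by a universal quantifier over the graph of $f$ is a classical device,
found in Tarski et al (1953), and the word `guard' is borrowed from Andr\'eka,
van Benthem, and N\'emeti (1998). It is also standard to treat true and false
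sentences in one induction; for a recent instance over classical logic see
Kurahashi and Visser (2023). Our separating formula is a variant of Rosser's
comparison of witnesses, whose use for separating r.e.\ sets is developed in
Smullyan (1961). What we add is the uniform treatment of the three guards and a
form of the comparison suited to the weak logic.
\end{remark}

Section~\ref{s:struct} recalls Kleene's argument, Section~\ref{s:logic} gives the
logic and five derived rules, and Section~\ref{s:main} contains the proof.

\section{The structural argument}\label{s:struct}

We follow the definitions of Badia et al (2020). Suppose we have an effectively
given set of formulas, with a negation $\neg$ and a distinguished class of
$\Sigma_1$-formulas. A \emph{logic} $\LOG$ is a consequence relation
$\vdash_\LOG$ on this set, satisfying reflexivity and cut, and a \emph{theory} is
any set of formulas. Relative to $\LOG$, a theory $U$
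\begin{itemize}\setlength{\itemsep}{0pt}
\item is \emph{decidable} if $\{\f\mid U\vdash_\LOG\f\}$ is recursive;
\item \emph{strengthens} $T$ if it proves every member of $T$ (and so, by cut,
every consequence of $T$);
\item is \emph{consistent} if it proves no $\Sigma_1$-formula together with its
negation.
\end{itemize}

\begin{definition}
$T$ is \emph{essentially undecidable in $\LOG$} if $T$ is consistent and no
theory which strengthens $T$ is both consistent and decidable.
\end{definition}

Say that $T$ \emph{separates r.e.\ sets} if for all disjoint r.e.\ sets
$X,Y\subseteq\N$ there is a recursive sequence of formulas $\rho_n$ with
$T\vdash_\LOG\rho_n$ for $n\in X$ and $T\vdash_\LOG\neg\rho_n$ for $n\in Y$. We
do not ask that the $\rho_n$ be $\Sigma_1$-formulas.

\begin{prop}[Kleene's argument]\label{p:kleene}
Suppose that $T$ separates r.e.\ sets by formulas from a class $\Phi$, that $U$
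strengthens $T$, and that $U$ proves no member of $\Phi$ together with its
negation. Then $U$ is undecidable.
\end{prop}

\begin{proof}
There are disjoint r.e.\ sets $X,Y$ such that no recursive set includes $X$ and
is disjoint from $Y$ (Kleene (1950)). Take $\rho_n\in\Phi$ for this pair. The set
$\{n\mid U\vdash_\LOG\rho_n\}$ includes $X$ and is disjoint from $Y$, and it
would be recursive if $U$ were decidable.
\end{proof}

\section{The weak logic}\label{s:logic}

\emph{Arithmetical formulas} are built with $\to,\wedge,\vee,\bot,\forall,\exists$
from a constant $\overline0$, a unary function symbol $S$, binary predicates $=$
and $\leq$, and ternary predicates $A$ and $M$. The closed terms are thus exactly
the numerals $\on=S^n(\overline0)$. We abbreviate $\f\to\bot$ by $\neg\f$, and
$(\f\to\p)\wedge(\p\to\f)$ by $\f\leftrightarrow\p$.

The logic $\QL$ has the following axioms and rules. The premises of a rule stand
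to the left of $\rhd$, and rules may be applied to any line of a derivation from
a theory. The propositional part is:

\begin{center}
\begin{tabular}{l@{\quad}l@{\qquad}l@{\quad}l}
(identity) & $\f\to\f$ & (MP) & $\f,\ \f\to\p\wdash\p$\\
($\wedge$elim) & $\f\wedge\p\to\f$ & (trans) & $\f\to\p,\ \p\to\chi\wdash\f\to\chi$\\
 & $\f\wedge\p\to\p$ & (assertion) & $\f\wdash(\f\to\p)\to\p$\\
($\vee$intro) & $\f\to\f\vee\p$ & (weakening) & $\f\wdash\p\to\f$\\
 & $\p\to\f\vee\p$ & ($\vee$elim) & $\f\to\chi,\ \p\to\chi\wdash\f\vee\p\to\chi$\\
 & & ($\wedge$intro) & $\chi\to\f,\ \chi\to\p\wdash\chi\to\f\wedge\p$\\
 & & (morg) & $\neg\f\vee\neg\p\wdash\neg(\f\wedge\p)$
\end{tabular}
\end{center}

\noindent The first-order part, with the usual conditions on substitution and
with $x$ not free in $\chi$, is:

\begin{center}
\begin{tabular}{l@{\quad}l@{\qquad}l@{\quad}l}
($\forall$ins) & $\All{x}\f(x)\to\f(t)$ & (id) & $x=x$\\
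($\exists$intro) & $\f(t)\to\Exi{x}\f(x)$ & (com) & $x=y\to y=x$\\
($\forall$intro) & $\chi\to\p\wdash\chi\to\All{x}\p$ & ($=$trans) & $x=y\to(y=z\to x=z)$\\
($\exists$elim) & $\p\to\chi\wdash\Exi{x}\p\to\chi$ & ($=$prin) & $x=y\to t(x)=t(y)$\\
 & & & $x=y\to(\f(x)\to\f(y))$
\end{tabular}
\end{center}

Let $\QLm$ be $\QL$ without (morg). The following rules are derivable in $\QLm$:

\begin{center}
\begin{tabular}{l@{\quad}l}
(gen) & $\f\wdash\All{x}\f$\\
(sub) & $\f(x)\wdash\f(t)$\\
(mono) & $\f\to\f',\ \p\to\p'\wdash\f\vee\p\to\f'\vee\p'$\\
(aux) & $\f(\ok)\wdash y=\ok\to\f(y)$\\
(apply) & $\f(\ok)\wdash\All{y}(\f(y)\to\p(y))\to\p(\ok)$
\end{tabular}
\end{center}

\noindent For (gen), weaken $\f$ to $(\bot\to\bot)\to\f$ and use
($\forall$intro), (identity), and (MP). Adding ($\forall$ins) gives (sub), which
we shall use tacitly to instantiate axioms. The rule (mono) comes from
($\vee$intro), (trans), and ($\vee$elim). For (aux), compose by (trans) the
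implications
\[
y=\ok\to\ok=y,\qquad \ok=y\to(\f(\ok)\to\f(y)),\qquad (\f(\ok)\to\f(y))\to\f(y),
\]
given by (com), ($=$prin), and (assertion). For (apply), compose an instance of
($\forall$ins) with $(\f(\ok)\to\p(\ok))\to\p(\ok)$, which (assertion) yields
from the premise.

\section{Main result}\label{s:main}

In this section $\vdash\f$ means that $\f$ is derivable from $(\R1)$--$(\R5)$ in
$\QLm$. The words `true' and `false' refer to the standard model $\N$, where $A$
and $M$ are the graphs of addition and multiplication, $\bot$ is false, and the
logical symbols are read classically.

The $\Sigma_1$-formulas in the definition of consistency are the formulas
$\Exi{x}\p$ in which every quantifier of $\p$ has the form
$\All{y}(\neg(y\leq z)\vee\cdots)$ or $\Exi{y}(y\leq z\wedge\cdots)$. All we need
to know is that $\Exi{x}(x=x)$ is one of them.

\begin{prop}[Consistency]\label{p:cons}
\textup{(a)} $\R$ is consistent in $\QL$.
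\textup{(b)} In any logic containing $\QLm$, a consistent theory proves no
arithmetical formula together with its negation.
\end{prop}

\begin{proof}
(a) The axioms of $\QL$ and $\R$ are true under every assignment, and the rules
preserve this property. (b) Let $\sigma$ be $\Exi{x}(x=x)$, which is provable by
(id), ($\exists$intro), and (MP). From $\f$ and $\neg\f$ we get $\bot$ by (MP),
and then $\neg\sigma$ by (weakening).
\end{proof}

We are therefore free to work with whichever formulas suit the logic.

\begin{definition}
A \emph{guard} for the variable $y$ is a formula $A(s,t,y)$, $M(s,t,y)$, or
$y\leq t$, where $y$ does not occur in the terms $s,t$. The \emph{guarded
formulas} are generated from equations $s=t$ by forming $\neg\f$, $\f\vee\p$, and
$\All{y}(G\to\f)$, where $G$ is a guard for $y$.
\end{definition}

The first lemma concerns only the standard model.

\begin{lem}\label{l:def}
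For each r.e.\ set $X$ there is a guarded formula $\alpha(x,u)$ such that
$n\in X$ iff $\alpha(\on,\om)$ is false for some $m$.
\end{lem}

\begin{proof}
Call a formula \emph{bounded} if it is generated from equations by $\neg$,
$\vee$, and $\All{y}(y\leq t\to\cdots)$ with $y$ not in $t$, where terms may now
contain $+$ and $\cdot$.\footnote{Up to equivalence in $\N$ these are the usual
$\Delta_0$-formulas. The other connectives and the bounded existential quantifier
are classically definable, and $s\leq t$ is equivalent to
$\neg\All{y}(y\leq t\to\neg(y=s))$.}
Every r.e.\ set is defined in $\N$ by a formula $\Exi{u}\delta(x,u)$ with
$\delta$ bounded (see e.g.\ Kaye (1991), Chapter~3). So it is enough to show that
each bounded formula, and in particular $\neg\delta$, is equivalent in $\N$ to a
guarded one with the same free variables.

By induction on formulas, we need only consider a formula $\theta$ of the form
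$s=t$, or of the form $\All{y}(y\leq t\to\p)$ with $\p$ guarded. If $\theta$
contains neither $+$ nor $\cdot$, it is guarded. Otherwise choose an innermost
occurrence of a term $r_1+r_2$ or $r_1\cdot r_2$, and replace it by a new variable
$z$ to obtain $\theta'$. No variable in this occurrence is bound in $\theta$, so
$\theta$ is equivalent to
\[
\All{z}(A(r_1,r_2,z)\to\theta')\qquad\text{or}\qquad\All{z}(M(r_1,r_2,z)\to\theta'),
\]
respectively. Now repeat with $\theta'$, which has the same form as $\theta$ and
one occurrence fewer of $+$ or $\cdot$.
\end{proof}

The next lemma is the only place where $(\R1)$, $(\R2)$, and $(\R4)$ are used.

\begin{lem}\label{l:guard}
Let $G(y)$ be a guard for $y$ with no other variable, and let
$F=\{k\mid G(\ok)\text{ is true}\}$.
\begin{prooflist}
\item[\textup{(a)}] $\vdash G(\ok)$ for each $k\in F$.
\item[\textup{(b)}] If $\vdash\f(\ok)$ for each $k\in F$, then $\vdash G(y)\to\f(y)$.
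\end{prooflist}
\end{lem}

\begin{proof}
The guard is $A(\om,\on,y)$, $M(\om,\on,y)$, or $y\leq\on$, and $F$ is
accordingly $\{m+n\}$, $\{m\cdot n\}$, or $\{0,\dots,n\}$. The corresponding
axiom, split by ($\wedge$elim) and composed with (com) in the first two cases,
gives
\[
\vdash\Bigl(\bigvee_{k\in F}y=\ok\Bigr)\to G(y)
\qquad\text{and}\qquad
\vdash G(y)\to\bigvee_{k\in F}y=\ok .
\]
Claim (a) follows from the former by (sub), (id), ($\vee$intro), and (MP). Claim
(b) follows from the latter by (aux), ($\vee$elim), and (trans).
\end{proof}

\begin{thm}[Guarded completeness]\label{t:comp}
Let $\f$ be a guarded sentence. If $\f$ is true then $\vdash\f$, and if $\f$ is
false then $\vdash\neg\f$.
\end{thm}

\begin{proof}
We use induction on the number of connectives and quantifiers in $\f$.
Substituting a numeral for a free variable preserves both this number and
guardedness.
\begin{itemize}
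\item $\f$ is $\om=\on$. Use (id) if it is true and $(\R3)$ if it is false.

\item $\f$ is $\neg\p$. If it is true, then $\p$ is false and so $\vdash\neg\p$.
If it is false, then $\vdash\p$, and (assertion) gives $\vdash\neg\neg\p$.

\item $\f$ is $\p\vee\chi$. If it is true, then one disjunct is provable, and we
use ($\vee$intro) and (MP). If it is false, then $\vdash\p\to\bot$ and
$\vdash\chi\to\bot$, and we use ($\vee$elim).

\item $\f$ is $\All{y}(G(y)\to\p(y))$. Let $F$ be as in Lemma~\ref{l:guard}. If
$\f$ is true, then $\vdash\p(\ok)$ for all $k\in F$, and we use
Lemma~\ref{l:guard}(b) and (gen). If it is false, then $\vdash\p(\ok)\to\bot$ for
some $k\in F$. Since $\vdash\f\to\p(\ok)$ by Lemma~\ref{l:guard}(a) and (apply),
we get $\vdash\neg\f$ by (trans).\qedhere
\end{itemize}
\end{proof}

We turn to the separating formula.

\begin{lem}\label{l:sep}
If $X$ and $Y$ are disjoint r.e.\ sets, then some arithmetical formula $\rho(x)$
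satisfies $\vdash\rho(\on)$ for all $n\in X$ and $\vdash\neg\rho(\on)$ for all
$n\in Y$.
\end{lem}

\begin{proof}
Let $\alpha(x,u)$ and $\beta(x,v)$ be given by Lemma~\ref{l:def} for $X$ and $Y$
respectively, and put
\begin{align*}
\gamma(x,v)&:=\All{u}(\alpha(x,u)\vee v\leq u),\\
\rho(x)&:=\All{v}(\gamma(x,v)\to\bot\vee\beta(x,v)).
\end{align*}
Read classically, $\gamma$ says that $\alpha$ does not fail below $v$, and $\rho$
says that $\beta$ holds at every such $v$. The disjunct $\bot$ makes up for the
absence of an axiom $\bot\to\f$.

Let $n\in X$, and choose $m$ with $\alpha(\on,\om)$ false. As $n\notin Y$, every
$\beta(\on,\ok)$ is true, and hence provable by Theorem~\ref{t:comp}. We derive:
\begin{prooflist}
\item[(1)] $\alpha(\on,\om)\to\bot$ \hfill Theorem~\ref{t:comp}
\item[(2)] $v\leq\om\to\beta(\on,v)$ \hfill Lemma~\ref{l:guard}(b)
\item[(3)] $\gamma(\on,v)\to\alpha(\on,\om)\vee v\leq\om$ \hfill ($\forall$ins)
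\item[(4)] $\gamma(\on,v)\to\bot\vee\beta(\on,v)$ \hfill (mono) on (1), (2); then (3), (trans)
\item[(5)] $\rho(\on)$ \hfill (4), (gen)
\end{prooflist}

Let $n\in Y$, and choose $m$ with $\beta(\on,\om)$ false. As $n\notin X$, every
$\alpha(\on,\ok)$ is true, and hence provable. We derive:
\begin{prooflist}
\item[(1)] $\beta(\on,\om)\to\bot$ \hfill Theorem~\ref{t:comp}
\item[(2)] $u\leq\om\to\alpha(\on,u)$ \hfill Lemma~\ref{l:guard}(b)
\item[(3)] $u\leq\om\vee\om\leq u\to\alpha(\on,u)\vee\om\leq u$ \hfill (2), (identity), (mono)
\item[(4)] $\gamma(\on,\om)$ \hfill $(\R5)$, (3), (MP), (gen)
\item[(5)] $\rho(\on)\to\bot\vee\beta(\on,\om)$ \hfill (4), (apply)
\item[(6)] $\bot\vee\beta(\on,\om)\to\bot$ \hfill (identity), (1), ($\vee$elim)
\end{prooflist}
By (trans), the last two lines give $\neg\rho(\on)$.
\end{proof}

\begin{thm}[Badia, Cintula, H\'ajek, and Tedder]\label{t:main}
$\R$ is essentially undecidable in $\QL$.
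\end{thm}

\begin{proof}
$\R$ is consistent by Proposition~\ref{p:cons}(a). By Lemma~\ref{l:sep} it
separates r.e.\ sets by the arithmetical formulas $\rho_n=\rho(\on)$. By
Propositions~\ref{p:cons}(b) and~\ref{p:kleene}, every consistent theory which
strengthens it is undecidable.
\end{proof}

The same argument covers the extension to stronger logics and theories in Badia
et al (2020), under weaker hypotheses.

\begin{cor}\label{c:main}
Let $\LOG$ be a logic containing $\QLm$, possibly with more formulas and more
$\Sigma_1$-formulas. Every theory which is consistent in $\LOG$ and proves
$(\R1)$--$(\R5)$ in $\LOG$ is essentially undecidable in $\LOG$.
\end{cor}

\begin{proof}
By Lemma~\ref{l:sep} and cut, such a theory separates r.e.\ sets in $\LOG$ by
arithmetical formulas. Apply Propositions~\ref{p:cons}(b) and~\ref{p:kleene} to
any consistent theory strengthening it.
\end{proof}

\section{Concluding remarks}

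In the original proof, $(\R6)$ and (morg) serve to handle bounded quantifiers
written with $\neg$, $\vee$, and $\wedge$. Once a bound is written as the
antecedent of an implication neither is needed, and sums and products can be
treated as bounds of the same kind. Indeed, when the biconditional axioms are
read as pairs of implications, the derivations behind Lemma~\ref{l:sep} use only
$\to$, $\vee$, $\bot$, and $\forall$, and they use (weakening) only through
(gen).

Two intermediate results of Badia et al (2020) are bypassed and not reproved
here: $\Sigma_1$-completeness for their form of the bounded quantifiers, and the
existence of a separating formula which is itself $\Sigma_1$. By
Proposition~\ref{p:cons}(b), the complexity of the separating formula does not
matter for essential undecidability, even though consistency is required only for
$\Sigma_1$-formulas.

\section*{References}

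\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Andr\'eka, H., van Benthem, J., and N\'emeti, I. (1998). Modal languages
and bounded fragments of predicate logic. \emph{Journal of Philosophical Logic},
27, 217--274.

\item Badia, G., Cintula, P., H\'ajek, P., and Tedder, A. (2020). How much
propositional logic suffices for Rosser's essential undecidability theorem?
\emph{The Review of Symbolic Logic}; arXiv:2006.12275.

\item H\'ajek, P. (2007). Mathematical fuzzy logic and natural numbers.
\emph{Fundamenta Informaticae}, 81, 155--163.

\item Kaye, R. (1991). \emph{Models of Peano Arithmetic}. Oxford University Press.

\item Kleene, S. C. (1950). A symmetric form of G\"odel's theorem.
\emph{Proceedings of the Koninklijke Nederlandse Akademie van Wetenschappen}, 53,
800--802.

\item Kurahashi, T., and Visser, A. (2023). Certified $\Sigma_1$-sentences.
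arXiv:2306.13049.

\item Rosser, J. B. (1936). Extensions of some theorems of G\"odel and Church.
\emph{The Journal of Symbolic Logic}, 1, 87--91.

\item Smullyan, R. M. (1961). \emph{Theory of Formal Systems}. Princeton
University Press.

\item Tarski, A., Mostowski, A., and Robinson, R. M. (1953). \emph{Undecidable
Theories}. North-Holland.
\end{list}

\end{document}
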